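\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\Mack}{\mathrm{Mack}}
\newcommand{\Span}{\mathrm{Span}}
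\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\fib}{fib}

\title[Constructing equivariant spectra without coherence data]{Constructing equivariant spectra without coherence data, and the uniqueness of genuine infinite loop space machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a construction of genuine equivariant spectra whose input contains no coherence data for transfers. For any compact Lie group $G$, a functor to coefficient systems of spectra refines to genuine $G$-spectra, uniquely up to contractible choice, once it admits a suitable sum map for each subgroup. No compatibility among these maps is required. As applications, we prove the May--Thomason uniqueness theorem for genuine equivariant infinite loop space machines, and we characterize genuine $G$-spectra by a terminal universal property. We also show that the uniqueness theorem is false for some incomplete systems of transfers.
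\end{abstract}

\maketitle

\section{Introduction}

An infinite loop space machine turns a space or a category with a coherently commutative sum into a spectrum. There are many such machines, and a theorem of May and Thomason \cite{MT} says that the choice among them does not matter. Every functor to connective spectra whose zeroth space is naturally a group completion of its input is equivalent to Segal's machine. This is what allows one to speak of \emph{the} $K$-theory spectrum of a symmetric monoidal category.

Equivariantly, both the construction and the comparison of machines are harder, and for the same reason. It is usually easy to say what the fixed point spectra $X^H$ ought to be, and to write down the restriction and conjugation maps among them. We call this data a \emph{coefficient system}. A genuine $G$-spectrum also has transfers. For finite $G$, Guillou and May \cite{GM} identified genuine $G$-spectra with spectral Mackey functors, and Bohmann and Osorno \cite{BO} used this to build a machine whose input is a Mackey functor of permutative categories. Barwick \cite{Bar} developed an $\infty$-categorical counterpart, and Calle, Chan and P\'eroux \cite{CCP} proved that categorical Mackey functors give rise to all connective $G$-spectra. In each case the input includes the transfers, the double coset formula, and all the higher coherences of that formula.

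The transfers are also what stands in the way of a uniqueness theorem. The group completion axiom determines the coefficient system of the output, and a coefficient system does not determine a $G$-spectrum. For example, the $C_2$-coefficient system with $\Z/2$ at both levels and zero restriction underlies two different Mackey functors. May, Merling and Osorno \cite{MMO} point out that the argument of May and Thomason fails for genuine $G$-spectra, and they compare the Segal machine \cite{Shi} with the operadic machine \cite{CW,GM2} directly. Other pairs of machines are compared in \cite{Lenz,CCP}, and new machines continue to appear \cite{KMZ}. We know of no axiomatic uniqueness theorem that covers them.

In this paper we show that both difficulties disappear when one refines a whole functor rather than a single coefficient system. Let $F$ be a functor from an $\infty$-category $\C$ to coefficient systems. We say that $F$ \emph{has indexed sums} if for each subgroup $H$ there is a natural map $I_HC\to C$ in $\C$ that behaves like the sum map $\bigoplus_{G/H}C\to C$ in two respects. The coefficient system $F(I_HC)$ should look coinduced from $H$, and $F(I_HC)^H\to F(C)^H$ should have a natural section. Definition \ref{defn:sums} gives the details. Nothing is assumed about how the maps for different subgroups are related.

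\begin{thm}[Main Theorem]\label{thm:intro}
Let $G$ be a compact Lie group. A functor to coefficient systems of spectra that has indexed sums refines to a functor to genuine $G$-spectra, and the space of such refinements is contractible.

If $G$ is finite, the same holds with spectra replaced by any presentable semiadditive $\infty$-category $\V$, and genuine $G$-spectra replaced by Mackey functors in $\V$.
\end{thm}

The precise statements are Theorems \ref{thm:main} and \ref{thm:semiadditive}. Natural maps and pairings refine uniquely as well (Theorem \ref{thm:pairings}). Taking $\V$ to be symmetric monoidal categories, we find that even the categorical Mackey functors that serve as input to the earlier machines can be produced without checking coherence.

Our main application is the genuine form of the May--Thomason theorem.

\begin{cor}\label{cor:introMT}
Let $G$ be a finite group. The space of genuine infinite loop space machines defined on genuine $E_\infty$ $G$-spaces is contractible, and so is the space of machines defined on categorical Mackey functors. For any compact Lie group, the identity is the only endofunctor of connective $G$-spectra that commutes with $\Omega^\infty$, again up to contractible choice.
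\end{cor}

The only axiom imposed on a machine is the classical group completion axiom, for the single group $G$. We assume no enrichment, no compatibility with machines for subgroups, and no condition on transfers.

The same argument characterizes genuine $G$-spectra without mentioning representations or spans. Call a stable homotopy theory over coefficient systems a \emph{theory of transfers} if whatever it adds to the $K$-fixed points comes from proper subgroups of $K$ (Definition \ref{defn:theory}).

\begin{cor}\label{cor:introterminal}
For every compact Lie group $G$, genuine $G$-spectra form the terminal theory of transfers. That is, they admit a unique forgetful functor to any other such theory.
\end{cor}

One might expect these results to be formal, and hence to hold for every $N_\infty$ operad. They do not.

\begin{thm}\label{thm:introexotic}
There is an indexing system for $C_3\wr C_3$ whose space of infinite loop space machines is not connected. For finite abelian groups, the space of machines is contractible for every indexing system.
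\end{thm}

The idea of the proof is visible for $G=C_p$. A genuine structure on a coefficient system $X$ is a lift of the norm map $(X^1)_{hG}\to (X^1)^{hG}$ to $X^G$. Such lifts are governed by maps from $X^1$ to the fiber of $X^G\to (X^1)^{hG}$. For a functor with indexed sums, every natural map of this kind factors through an object on which the fiber vanishes. For general $G$ we repeat this argument once for each conjugacy class of subgroups.

Several ingredients have well-known antecedents. Reconstructing a $G$-spectrum one conjugacy class at a time goes back to the Tate square of Greenlees and May \cite{GrM}; see \cite{Gla,AMGR} for general forms. Our vanishing argument is modeled on the characterizations of the norm map and the Tate construction by their behavior on induced objects, due to Klein \cite{Klein} and Nikolaus--Scholze \cite[\S I.3--I.4]{NS}. The closest earlier result is Nardin's universal property of $G$-commutative monoids \cite{Nar}, extended by Cnossen, Lenz and Linskens \cite{CLL}. It also produces transfers uniquely, and it generalizes a nonequivariant theorem of Gepner, Groth and Nikolaus \cite{GGN}. However, it starts from a functor of $G$-$\infty$-categories, that is, from a coherent family of functors indexed by all subgroups. The axioms for a machine do not provide such a family. That theory also applies to every indexing system, so Theorem \ref{thm:introexotic} shows that the distinction matters. For compact Lie groups, Blumberg \cite{Blu} described genuine $G$-spectra by means of continuous functors, and initial universal properties are given in \cite{GMe,Cno}.

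We do not treat multiplicative norms on ring spectra. For groups of positive dimension we do not propose a category of space-level inputs; we show that a machine satisfying a recognition principle has no competitors (Remark \ref{rem:lie}).

Section \ref{sect:background} fixes notation, and Section \ref{sect:sums} introduces indexed sums. In Section \ref{sect:obstruction} we set up an obstruction theory for transfers. Section \ref{sect:construct} uses it to construct genuine $G$-spectra and to prove Corollary \ref{cor:introterminal}, and Section \ref{sect:mackey} treats Mackey functors in semiadditive categories. We prove Corollary \ref{cor:introMT} in Section \ref{sect:machines}, and we discuss $K$-theory and suspension spectra in Section \ref{sect:examples}. Theorem \ref{thm:introexotic} is proved in Section \ref{sect:incomplete}.

\section{Notation and equivariant background}\label{sect:background}

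Throughout, $G$ is a compact Lie group and all subgroups are closed. We write $H<K$ to mean that $H$ is a proper subgroup of $K$, and we put $W(K)=N_G(K)/K$. We work with $\infty$-categories \cite{HA}, and we enlarge the universe when forming spaces of functors on a large category. Mapping spaces are denoted by $\Map$ and mapping spectra by $\map$. In a stable functor category we write $\Nat$ for $\map$. A functor to spectra is \emph{built from} a collection of functors if it lies in the smallest full subcategory that contains them and is closed under small colimits and desuspension.

Let $\Orb$ be the orbit category of $G$, regarded as an $\infty$-category by means of its topology. The $\infty$-category $\Spc^G$ of $G$-spaces is the category of presheaves on $\Orb$. A \emph{coefficient system} in a complete $\infty$-category $\V$ is a functor $X\colon\Orb^\op\to\V$. We write $X^H$ for $X(G/H)$. Each $X$ extends uniquely to a functor $T\mapsto X(T)$ on $G$-spaces that takes colimits to limits.

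We write $\Coef$ for coefficient systems of spectra, with the levelwise smash product. A based $G$-space determines an object of $\Coef$ by taking suspension spectra of its fixed point spaces, and we denote this object by the same letter.

Let $\Sp^G$ be the $\infty$-category of genuine $G$-spectra, and let $R\colon\Sp^G\to\Coef$ record the fixed point spectra. We use the following standard facts \cite{LMS}.
\begin{enumerate}
\item[(G1)] The functor $R$ is conservative and preserves limits and colimits. Its left adjoint $L$ is symmetric monoidal and takes a based $G$-space to its suspension $G$-spectrum. All fixed point spectra of the latter are connective.
\item[(G2)] The geometric fixed point functors $\Phi^K\colon\Sp^G\to\Sp$ are symmetric monoidal and preserve colimits. If $\Pf$ is the family of proper subgroups of $K$, there is a natural cofiber sequence
\[(E\Pf_+\sma Y)^K\to Y^K\to\Phi^KY.\]
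The composite $X^K\to (LX)^K\to\Phi^KLX$ is an equivalence. A $G$-spectrum $Y$ is trivial as a $K$-spectrum if and only if $\Phi^HY\simeq 0$ for all $H\le K$.
\item[(G3)] The suspension spectrum of $G/H_+$ is dualizable.
\end{enumerate}

Put $\partial_K=G\times_KE\Pf$. The projection $\partial_K\to G/K$ is an equivalence on $J$-fixed points when $J$ is not conjugate to $K$, while $\partial_K$ has no $K$-fixed points. The action of $W(K)$ on $G/K$ lifts canonically to $\partial_K$.

\begin{defn}\label{defn:complete}
For a coefficient system $X$, put $M_KX=X(\partial_K)$. This is the limit of the values of $X$ on the proper orbits of $K$, and restriction gives a $W(K)$-equivariant map $X^K\to M_KX$. We say that $X$ is \emph{complete above $H$} if this map is an equivalence for all $K>H$. For $X\in\Coef$ we put
\[\Psi_KX=\fib(X^K\to M_KX).\]
\end{defn}

\begin{lemma}\label{lemma:complete}
For any coefficient system $X$, the coefficient system $X(G/H\times -)$ is complete above $H$. For any $Y\in\Sp^G$, so is $R(G/H_+\sma Y)$.
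\end{lemma}

\begin{proof}
Let $K>H$. Then $G/H$ has no $K$-fixed points, so $G/H\times\partial_K\to G/H\times G/K$ is an equivalence of $G$-spaces. This proves the first claim.

For the second, let $B$ be the cofiber of $(\partial_K)_+\to G/K_+$. By (G3),
\[\Psi_KR(G/H_+\sma Y)\simeq\map\bigl(D(G/H_+)\sma LB,\,Y\bigr).\]
The geometric $J$-fixed points of the source are $D((G/H)^J_+)\sma B^J$. The first factor vanishes if $J$ is conjugate to $K$, and the second vanishes otherwise. So the source is trivial.
\end{proof}

\section{Indexed sums}\label{sect:sums}

We now define the input of our construction. Let $\C$ be any $\infty$-category, and let $F$ be a functor from $\C$ to coefficient systems in $\V$. We write $F^H\colon\C\to\V$ for the functor $C\mapsto F(C)^H$.

\begin{defn}\label{defn:sums}
The functor $F$ \emph{has indexed sums} if for each subgroup $H$ there exist an endofunctor $I_H$ of $\C$ and a natural transformation $\varepsilon_H\colon I_H\to\id$ such that
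\begin{enumerate}
\item[(S1)] $F(I_HC)$ is complete above $H$ for every $C\in\C$, and
\item[(S2)] $F^H\varepsilon_H\colon F^HI_H\to F^H$ has a section in $\Fun(\C,\V)$.
\end{enumerate}
\end{defn}

This is a property of $F$. The refinement we construct does not depend on the choice of $I_H$, $\varepsilon_H$ or the section.

\begin{ex}\label{ex:R}
The functor $R\colon\Sp^G\to\Coef$ has indexed sums. Take $I_HY=G/H_+\sma Y$, and let $\varepsilon_H$ be the projection. Condition (S1) is Lemma \ref{lemma:complete}, and the $H$-fixed point $eH$ gives the section. By (G1), the functor $I_H$ preserves connective objects. So the restriction of $R$ to $\Sp^G_{\ge0}$ also has indexed sums.
\end{ex}

\begin{ex}\label{ex:mackey}
Let $G$ be finite, and let $\Span$ be the $(2,1)$-category of spans of finite $G$-sets. If $\V$ has finite products, let $\Mack(\V)$ be the $\infty$-category of product-preserving functors $\Span\to\V$. The cartesian product of $G$-sets makes $\Span$ symmetric monoidal, so we may put $I_HM=M(G/H\times-)$. Transfer along $G/H\to G/G$ defines $\varepsilon_H$. The underlying coefficient system of $I_HM$ has the form considered in Lemma \ref{lemma:complete}. Transfer along the diagonal $G/H\to G/H\times G/H$ is a natural section of $(I_HM)^H\to M^H$.
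\end{ex}

Indexed sums enter our arguments only through the next lemma.

\begin{lemma}\label{lemma:retract}
Let $\varepsilon\colon I\to\id$ be a transformation of endofunctors of $\C$. Let $A\colon\C\to\V$ be a functor such that $A\varepsilon$ has a section, and let $u\colon B\to B'$ be a map in $\Fun(\C,\V)$ such that $uI$ is an equivalence. Then $\Map(A,B)\to\Map(A,B')$ is an equivalence.
\end{lemma}

\begin{proof}
Let $s\colon A\to AI$ be a section. Consider the maps
\[\Map(A,B)\to\Map(A,BI)\to\Map(A,B),\]
where the first sends $\theta$ to $\theta I\circ s$ and the second is composition with $B\varepsilon$. Both are natural in $B$. Their composite is naturally homotopic to the identity, because
\[B\varepsilon\circ\theta I\circ s\simeq\theta\circ A\varepsilon\circ s\simeq\theta.\]
Thus $\Map(A,u)$ is a retract of the equivalence $\Map(A,uI)$.
\end{proof}

\begin{cor}\label{cor:vanishing}
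If $F$ has indexed sums, then $\Map(F^H,F^K)\to\Map(F^H,M_KF)$ is an equivalence for all $H<K$. If $F$ takes values in $\Coef$, then moreover
\begin{equation}\label{eqn:vanishing}
\Nat(F^H,\Psi_KF)\simeq 0\qquad\text{for all } H<K.
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{lemma:retract} with $A=F^H$ to the map $F^K\to M_KF$, and to the maps $\Sigma^n\Psi_KF\to0$ for $n\in\Z$.
\end{proof}

\section{An obstruction theory for transfers}\label{sect:obstruction}

It costs nothing to replace $\Sp^G$ by a more general target, and we will need this generality twice.

\begin{defn}\label{defn:theory}
A \emph{theory of transfers} is a presentable stable $\infty$-category $\D$ with a conservative functor $R\colon\D\to\Coef$ that preserves limits and colimits and satisfies the following condition. Write $L$ for the left adjoint of $R$, and put $Q=RL$.
\begin{enumerate}
\item[(T)] If $X^H\simeq0$ for all $H<K$, then the unit $X^K\to(QX)^K$ is an equivalence.
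\end{enumerate}
For $Y\in\D$ we abbreviate $(RY)^H$ to $Y^H$. The \emph{space of refinements} $\Rf(F)$ of a functor $F\colon\C\to\Coef$ is the space of functors $E\colon\C\to\D$ equipped with an equivalence $RE\simeq F$.
\end{defn}

\begin{ex}
Genuine $G$-spectra form a theory of transfers. Indeed, suppose that $X^H\simeq0$ for all $H<K$. By (G2), $LX$ is trivial on restriction to each proper subgroup of $K$. Hence $(E\Pf_+\sma LX)^K\simeq0$, and so $(LX)^K\simeq\Phi^KLX\simeq X^K$.
\end{ex}

\begin{ex}\label{ex:indexing}
Let $G$ be finite. An indexing system $\I$ specifies a class of \emph{admissible} maps of finite $G$-sets. This class contains isomorphisms, fold maps and summand inclusions, and it is closed under composition, pullback and coproducts \cite{BH}. We call a finite $K$-set $T$ admissible if $G\times_KT\to G/K$ is admissible, and we call $H\le K$ admissible if $K/H$ is.

Let $\Span_\I$ consist of the spans whose transfer leg is admissible, and let $\Sp^\I$ be the category of product-preserving functors $\Span_\I\to\Sp$. For a finite $G$-set $T$, the spectrum $Q(T_+)^K$ is the $K$-theory of the groupoid of admissible $K$-sets with a map to $T$. This groupoid is freely generated under disjoint union by its transitive objects. The Barratt--Priddy--Quillen theorem therefore gives
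\begin{equation}\label{eqn:splitting}
(QX)^K\simeq\bigoplus_{(H)}(X^H)_{hN_K(H)/H},
\end{equation}
where the sum is over the $K$-conjugacy classes of admissible $H\le K$. The formula holds naturally for $X=T_+$, and hence for all $X$ by passage to colimits. The unit is the inclusion of the summand with $H=K$, so $\Sp^\I$ is a theory of transfers.
\end{ex}

\begin{lemma}\label{lemma:admissible}
In Example \ref{ex:indexing}, the spectrum $\Psi_KQ(T_+)$ depends only on the underlying $K$-set of $T$, and it takes disjoint unions of $K$-sets to sums. It vanishes if this $K$-set is admissible and has no fixed points.
\end{lemma}

\begin{proof}
The restriction of $Q(T_+)$ to $K$ is the coefficient system $Y_T$ that sends a finite $K$-set $S$ to the $K$-theory of the groupoid of $K$-maps $S'\to S\times T$ for which $S'\to S$ is admissible. This proves the first claim.

Suppose that $T$ is admissible. Then $S'\to S$ is admissible if and only if $S'\to S\times T$ is. In one direction we compose with the admissible projection $S\times T\to S$. In the other, we factor $S'\to S\times T$ as a summand inclusion $S'\to S'\times T$ followed by a pullback of $S'\to S$. Thus $Y_T\simeq Y_{K/K}(T\times-)$, and Lemma \ref{lemma:complete} applies to each orbit of $T$.
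\end{proof}

For the rest of this section we fix a theory of transfers $\D$. The objects $L(G/H_+)$ are compact generators of $\D$. For a family of subgroups $\F$, let $\D_\F$ be the category of exact spectrum-valued presheaves on the thick subcategory generated by the $L(G/H_+)$ with $H\in\F$. Thus $\D_\emptyset=0$, and $\D_\F=\D$ when $\F$ consists of all subgroups. If $\F$ is the union of a chain of families $\F_\alpha$, then $\D_\F\simeq\lim\D_{\F_\alpha}$.

For $\F\subseteq\F'$, the restriction $j^*\colon\D_{\F'}\to\D_\F$ has a fully faithful left adjoint $j_!$ and a fully faithful right adjoint $j_*$. In particular all this applies to $\Coef$ itself, and $\Coef_\F$ consists of coefficient systems defined on the orbits with isotropy in $\F$. There are adjunctions $L\dashv R$ between $\Coef_\F$ and $\D_\F$, where $R$ is conservative and commutes with $j^*$, and $L$ commutes with $j_!$. The monad on $\Coef_\F$ is $j^*Qj_!$, which we again denote by $Q$.

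Let $\Rf_\F(F)$ be the space of lifts of $j^*F$ to $\D_\F$. Well-order the conjugacy classes of subgroups, first by dimension and then by number of components, breaking ties arbitrarily. The initial segments are families $\F_\alpha$, and $\Rf(F)$ is the limit of the transfinite tower of spaces $\Rf_{\F_\alpha}(F)$. This tower starts at a point and is continuous at limit ordinals. It therefore suffices to understand a single step.

So let $\F'=\F\cup(K)$ be families with $K\notin\F$. For $Y\in\D_\F$, put
\[\Lambda_KY=(j_!Y)^K.\]
This is a spectrum with an action of $W(K)$, and it is the source of all the transfers into the $K$-fixed points. For $\D=\Sp^G$ and $Y=j^*Z$, it is $(E\Pf_+\sma Z)^K$.

\begin{prop}\label{prop:step}
Let $F\colon\C\to\Coef$ be a functor, and let $Y\in\Rf_\F(F)$. There is a $W(K)$-equivariant natural transformation
\[o\colon\Lambda_KY\to\Sigma\Psi_KF\]
such that the fiber of $\Rf_{\F'}(F)\to\Rf_\F(F)$ over $Y$ is the space of equivariant natural null-homotopies of $o$. In particular, this fiber is contractible if $\Nat(\Lambda_KY,\Psi_KF)\simeq0$. Whenever it is nonempty, it is equivalent to
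\[\Omega^\infty\Nat(\Lambda_KY,\Psi_KF)^{hW(K)}.\]
\end{prop}

\begin{proof}
Let $\N\subseteq\D_{\F'}$ and $\N_0\subseteq\Coef_{\F'}$ be the kernels of $j^*$. Since $K$ is maximal in $\F'$, evaluation at $G/K$ identifies $\N_0$ with $\Fun(BW(K),\Sp)$. For the same reason, a map from any $X\in\Coef_{\F'}$ to an object $X'$ of $\N_0$ is the same as a $W(K)$-map $X^K\to X'^K$.

By (T), the functor $L$ carries $\N_0$ into $\N$, and the unit is an equivalence on $\N_0$. Since $R$ is conservative, it restricts to an equivalence $\N\simeq\N_0$. The image of $j_*$ is the right orthogonal of the kernel of $j^*$. As $L\N_0\subseteq\N$, it follows that $R$ preserves the image of $j_*$, and so $Rj_*\simeq j_*R$.

From now on we apply these functors to diagrams indexed by $\C$. An object $Z$ of $\D_{\F'}$ with $j^*Z\simeq Y$ is the same as a map $Z\to j_*Y$ whose fiber lies in $\N$. Passing to cofibers, it is the same as an object $\Psi\in\N$ together with a map $j_*Y\to\Sigma\Psi$. The same description holds for coefficient systems, compatibly with $R$. For the coefficient system $F$ we have $(j_*j^*F)^K=M_KF$, so $F$ corresponds to the object $\Psi_KF$ of $\N_0$ and a map
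\[\delta\colon (j_*Y)^K\simeq M_KF\to\Sigma\Psi_KF.\]
Since $\N\simeq\N_0$, there is a unique $\Psi\in\N$ over $\Psi_KF$. The space we want is therefore the fiber over $\delta$ of
\begin{equation}\label{eqn:comparison}
\Map(j_*Y,\Sigma\Psi)\to\Map_{W(K)}\bigl((j_*Y)^K,\Sigma\Psi_KF\bigr).
\end{equation}

For $Z\in\D_{\F'}$, let $\Phi Z\in\N$ be the cofiber of $j_!j^*Z\to Z$. There are no nonzero maps from the image of $j_!$ to $\N$. Hence
\begin{equation}\label{eqn:mapsintoN}
\map(Z,\Psi)\simeq\map(\Phi Z,\Psi)\simeq\map\bigl((\Phi Z)^K,\Psi^K\bigr)^{hW(K)}.
\end{equation}
Under this equivalence, (\ref{eqn:comparison}) is restriction along the second map of the cofiber sequence
\[\Lambda_KY\to(j_*Y)^K\to(\Phi j_*Y)^K.\]
Its fiber over $\delta$ is thus the space of null-homotopies of the restriction $o$ of $\delta$ to $\Lambda_KY$.
\end{proof}

\begin{lemma}\label{lemma:cells}
After forgetting the action of $W(K)$, the functor $\Lambda_K\colon\D_\F\to\Sp$ is built from the functors $Y\mapsto Y^H$ with $H<K$. If $\D=\Sp^\I$, only the admissible $H<K$ are needed.
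\end{lemma}

\begin{proof}
Let $\bar Q$ be the cofiber of the unit $\id\to Q$ on $\Coef$. We first claim that $X\mapsto(\bar QX)^J$ is built from the functors $X\mapsto X^H$ with $H<J$. Let $\mathcal E$ be the family of conjugates of proper subgroups of $J$. By (T), the functor $(\bar Q-)^J$ inverts the map $E\mathcal E_+\sma X\to X$. The coend formula expresses $E\mathcal E_+\sma X$, naturally in $X$, as a colimit of coefficient systems $G/H'_+\sma X^H$ with $H,H'\in\mathcal E$. Since $\bar Q$ preserves colimits, the claim follows. For $\Sp^\I$, formula (\ref{eqn:splitting}) shows that the admissible $H<J$ suffice.

By induction on $n$, the functor $X\mapsto(Q^nX)^J$ is built from the $X^H$ with $H\le J$. For $\Sp^\I$ the admissible ones again suffice, because admissible inclusions compose.

Every $Y\in\D_\F$ is naturally the realization of its bar resolution $LQ^\bullet RY$, and $\Lambda_K$ preserves colimits. For $X\in\Coef_\F$ we have $(j_!X)^K\simeq0$, so
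\[\Lambda_KLX\simeq(Qj_!X)^K\simeq(\bar Qj_!X)^K.\]
This is built from the $X^J$ with $J<K$. Taking $X=Q^nRY$ completes the proof.
\end{proof}

\section{Constructing genuine equivariant spectra}\label{sect:construct}

The precise form of the first half of Theorem \ref{thm:intro} is the case $\D=\Sp^G$ of the following.

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group and let $\D$ be a theory of transfers. If $F\colon\C\to\Coef$ satisfies \textup{(\ref{eqn:vanishing})}, then the space of refinements of $F$ to $\D$ is contractible. In particular, this holds if $F$ has indexed sums.
\end{thm}

Before giving the proof, we state the precise form of Corollary \ref{cor:introterminal}.

\begin{thm}\label{thm:terminal}
For every theory of transfers $\D$, the space of functors $\Sp^G\to\D$ over $\Coef$ is contractible. This functor is an equivalence if and only if $Q(G/H_+)$ is complete above $H$ for every subgroup $H$, where $Q$ is the monad of $\D$.
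\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider one step of the tower, and let $Y\in\Rf_\F(F)$. By Lemma \ref{lemma:cells}, the functor $\Lambda_KY\colon\C\to\Sp$ is built from the functors $F^H$ with $H<K$. The functors $A$ with $\Nat(A,\Psi_KF)\simeq0$ are closed under colimits and desuspension. So (\ref{eqn:vanishing}) gives $\Nat(\Lambda_KY,\Psi_KF)\simeq0$. By Proposition \ref{prop:step}, the map $\Rf_{\F'}(F)\to\Rf_\F(F)$ has contractible fibers, and so it is an equivalence. Transfinite induction shows that $\Rf(F)$ is contractible. The last sentence of the theorem follows from Corollary \ref{cor:vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
The first statement is Theorem \ref{thm:main} applied to Example \ref{ex:R}. The completeness condition holds in $\Sp^G$ by Lemma \ref{lemma:complete}, so it is necessary.

Conversely, suppose that it holds in $\D$. The functor $R^H\colon\D\to\Sp$ is corepresented by $L(G/H_+)$, and $\Psi_KR$ is exact. The stable Yoneda lemma gives
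\[\Nat(R^H,\Psi_KR)\simeq\Psi_KQ(G/H_+)\simeq0\]
for $H<K$. Theorem \ref{thm:main} now provides a functor $\D\to\Sp^G$ over $\Coef$. Its uniqueness statement shows that both composites are equivalent to the identity.
\end{proof}

\begin{rem}
We have not used the theorem of Guillou and May. It follows from Theorem \ref{thm:terminal} and Lemma \ref{lemma:admissible}, applied to the indexing system in which every map is admissible.
\end{rem}

We turn to natural transformations and pairings. The case $n=1$ of the next result says that a natural map between two functors having the same indexed sums refines uniquely.

\begin{thm}\label{thm:pairings}
For $1\le i\le n$, let $E_i\colon\C_i\to\Sp^G$ be a functor such that $RE_i$ has indexed sums, given by endofunctors $I^i_H$. Let $E\colon\C_1\times\dots\times\C_n\to\Sp^G$ be a functor such that $RE(C_1,\dots,I^i_HC_i,\dots,C_n)$ is always complete above $H$. Then the forgetful map
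\[\Nat(E_1\sma\dots\sma E_n,\,E)\to\Nat(RE_1\sma\dots\sma RE_n,\,RE)\]
is an equivalence.
\end{thm}

\begin{proof}
Since $L$ is symmetric monoidal, the target is $\Nat(LRE_1\sma\dots\sma LRE_n,E)$, and the map is induced by the counits. We apply the counits one at a time. Let $Z_i$ be the fiber of $LRE_i\to E_i$. It suffices to show that $\Nat(Z,E)\simeq0$ whenever $Z=Z_i\sma Z'$ and $Z'$ is a functor of the remaining variables.

Restriction to the families $\F_\alpha$ expresses $\Nat(Z,E)$ as the limit of a tower. By (\ref{eqn:mapsintoN}), the fiber of the step that adds $K$ is
\[\Nat(\Phi^KZ,\Psi_KRE)^{hW(K)}.\]
By (G2), we have $\Phi^KZ_i\simeq\fib(E_i^K\to\Phi^KE_i)\simeq\Lambda_Kj^*E_i$. Lemma \ref{lemma:cells} then shows that $\Phi^KZ$ is built from the functors $E_i^H\sma\Phi^KZ'$ with $H<K$. These admit no nonzero maps to any shift of $\Psi_KRE$, by Lemma \ref{lemma:retract} applied to $I_H^i$ in the $i$th variable.
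\end{proof}

\begin{cor}\label{cor:lax}
Let $\C$ be symmetric monoidal, and let $F\colon\C\to\Coef$ be a lax symmetric monoidal functor with indexed sums. Suppose that $F(I_HC\otimes C')$ is always complete above $H$. Then the lax symmetric monoidal structure of $F$ lifts, uniquely up to contractible choice, to its genuine refinement $E$.
\end{cor}

\begin{proof}
Lax symmetric monoidal functors are commutative algebras in the Day convolution operad \cite[\S2.2.6]{HA}. Its $n$-ary operations from $E$ to $E$ are the natural maps $E(C_1)\sma\dots\sma E(C_n)\to E(C_1\otimes\dots\otimes C_n)$. By Theorem \ref{thm:pairings} for $n\geq1$, and by adjunction for $n=0$, the functor $R$ identifies the endomorphism operad of $E$ with that of $F$.
\end{proof}

\section{Categorical Mackey functors}\label{sect:mackey}

In this section $G$ is finite and $\V$ is a presentable semiadditive $\infty$-category. The example to keep in mind is that of symmetric monoidal categories and strong monoidal functors. In that case $\Mack(\V)$ consists of the symmetric monoidal Mackey functors of \cite{CCP}, which are the homotopy coherent form of the input used by Bohmann and Osorno.

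\begin{thm}\label{thm:semiadditive}
Let $F$ be a functor from $\C$ to coefficient systems in $\V$. If $F$ has indexed sums, then the space of lifts of $F$ to $\Mack(\V)$ is contractible.
\end{thm}

Since $\V$ need not be stable, we replace the null-homotopies of Proposition \ref{prop:step} by factorizations. For a family $\F$, let $\Mack_\F$ be the category of product-preserving $\V$-valued functors on spans of finite $G$-sets with isotropy in $\F$. The forgetful functor $R$ to coefficient systems on $\F$ is conservative and preserves limits and colimits. Write $L$ for its left adjoint. The description of spans in Example \ref{ex:indexing} shows that $Q=RL$ is given by (\ref{eqn:splitting}), with all subgroups admissible.

Let $\F'=\F\cup(K)$ as before, and let $j_!$ and $j_*$ be the adjoints of $j^*\colon\Mack_{\F'}\to\Mack_\F$. Formally, $L$ commutes with $j_!$. By (\ref{eqn:splitting}) it also commutes with $j^*$, so $R$ commutes with $j_*$. It follows that $j_*$, and hence $j_!$, is fully faithful, and that $(j_*Y)^K\simeq M_KY$. Put $\Lambda_KY=(j_!Y)^K$. The canonical map $j_!Y\to j_*Y$ gives a $W(K)$-map $\Lambda_KY\to M_KY$.

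Let $\Fact$ be the $\infty$-category whose objects consist of $Y\in\Mack_\F$ and a $W(K)$-equivariant factorization $\Lambda_KY\to Z\to M_KY$ of this map.

\begin{lemma}\label{lemma:fact}
The functor $\gamma\colon\Mack_{\F'}\to\Fact$ that sends $X$ to $j^*X$ together with the factorization $(j_!j^*X)^K\to X^K\to(j_*j^*X)^K$ is an equivalence.
\end{lemma}

\begin{proof}
As $\Lambda_K$ preserves colimits and $M_K$ preserves limits, both limits and colimits in $\Fact$ are computed separately on $Y$ and $Z$. Define the value of $(Y,Z)$ at $H\in\F$ to be $Y^H$, and its value at $K$ to be $Z$. On both categories, the values at representatives of the conjugacy classes in $\F'$ define a conservative functor to a finite power of $\V$ that preserves limits and colimits. These functors commute with $\gamma$. By the comparison theorem for monadic functors \cite[Corollary 4.7.3.16]{HA}, it suffices to show that $\gamma$ preserves free objects. That is, for $v\in\V$ and $H\in\F'$, we must show that $\gamma L(G/H\otimes v)$ corepresents maps from $v$ to the value at $H$.

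If $Z=\Lambda_KY\oplus Z_0$, then a map $(Y,Z)\to(Y',Z')$ consists of a map $Y\to Y'$ and a $W(K)$-map $Z_0\to Z'$ over $M_KY'$. For $H\in\F$, the object $L(G/H\otimes v)$ lies in the image of $j_!$. So $Z_0=0$, and the claim follows.

For $H=K$, formula (\ref{eqn:splitting}) gives such a decomposition with $Z_0=W(K)\otimes v$. Here $Y=j^*L(G/K\otimes v)$, so
\[\Map(Y,Y')\simeq\Map(L(G/K\otimes v),j_*Y')\simeq\Map(v,M_KY').\]
A map to $(Y',Z')$ is therefore a map $v\to M_KY'$ together with a lift to $Z'$, which is just a map $v\to Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semiadditive}]
A coefficient system on $\F'$ is a coefficient system $X$ on $\F$ together with a $W(K)$-map $Z\to M_KX$. By Lemma \ref{lemma:fact}, the extensions to $\F'$ of a lift $Y$ of $F$ over $\F$ are the equivariant natural lifts of $\Lambda_KY\to M_KF$ through $F^K\to M_KF$.

By the bar resolution and (\ref{eqn:splitting}), the functor $\Lambda_KY$ lies in the closure under colimits of the $F^H$ with $H<K$. So Corollary \ref{cor:vanishing} shows that
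\[\Map(\Lambda_KY,F^K)\to\Map(\Lambda_KY,M_KF)\]
is an equivalence. It remains one after taking homotopy fixed points for $W(K)$, so the space of extensions is contractible. The theorem follows by induction over families.
\end{proof}

\section{The uniqueness of infinite loop space machines}\label{sect:machines}

We now formulate the axioms of May and Thomason equivariantly. Recall that a map $X\to Y$ of homotopy commutative and associative $H$-spaces is a \emph{group completion} if $Y$ is grouplike and the map induces $H_*(X)[\pi_0(X)^{-1}]\cong H_*(Y)$ with coefficients in every field.

An \emph{input category} is a semiadditive $\infty$-category $\C$ with a functor $U\colon\C\to\Spc^G$ that preserves finite products. We use the fact that a product-preserving functor from a semiadditive $\infty$-category lifts uniquely to commutative monoids, as do natural transformations between such functors \cite[Corollary 2.5]{GGN}. Thus $U(C)$ is a coefficient system of commutative monoids in spaces. Passing levelwise to the associated connective spectra gives a functor $F_U\colon\C\to\Coef$.

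\begin{defn}\label{defn:machine}
A \emph{machine} on $(\C,U)$ with values in a theory of transfers $\D$ consists of a functor $E\colon\C\to\D$, with every $E(C)^H$ connective, and a natural map $\iota\colon U\to\Omega^\infty RE$ such that
\[\iota^H\colon U(C)^H\to\Omega^\infty E(C)^H\]
is a group completion for all $C$ and $H$. The \emph{space of machines} is the space of such pairs $(E,\iota)$. A machine is \emph{genuine} if $\D=\Sp^G$.
\end{defn}

\begin{lemma}\label{lemma:machines}
The space of machines with values in $\D$ is equivalent to the space of refinements of $F_U$ to $\D$.
\end{lemma}

\begin{proof}
It suffices to treat $\D=\Coef$, since both spaces are obtained from that case by pullback along $R$. We must then show that the space of machines is contractible, with $F_U$ as a point.

Let $(E,\iota)$ be a machine. A product of group completions is a group completion. So $E(C\times C')\to E(C)\times E(C')$ induces a homology isomorphism on zeroth spaces at each level. It is therefore an equivalence, because the spectra are connective and infinite loop spaces are simple. In the same way $E(0)\simeq0$.

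Hence $E$ preserves finite products, and $\iota$ is uniquely a map of commutative monoids. By adjunction, it is the same as a natural map $F_U\to E$. By the group completion theorem \cite{MS}, the map $\iota$ is a levelwise group completion if and only if $F_U\to E$ is a homology isomorphism on zeroth spaces, that is, an equivalence. The space of equivalences out of $F_U$ is contractible.
\end{proof}

The following is the precise form of Corollary \ref{cor:introMT}.

\begin{thm}\label{thm:MT}
The space of genuine machines on $(\C,U)$ is contractible in each of the following cases.
\begin{enumerate}
\item The group $G$ is finite, $\V$ is an $\infty$-category with finite products, and $|-|\colon\V\to\Spc$ preserves them. The category $\C$ is a full subcategory of $\Mack(\V)$ closed under finite products and under $M\mapsto M(G/H\times-)$ for all $H$, and $U(M)^H=|M(G/H)|$.
\item The group $G$ is any compact Lie group, $\C=\Sp^G_{\ge0}$, and $U=\Omega^\infty R$.
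\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemma:machines} and Theorem \ref{thm:main}, it suffices to show that $F_U$ has indexed sums. In case (2) we have $F_U=R$, and this is Example \ref{ex:R}.

In case (1), the category $\C$ is semiadditive because $\Span$ is. We use the transformations $\varepsilon_H$ and the sections of Example \ref{ex:mackey}. Group completion of commutative monoids preserves finite products, so $F_U(I_HM)\simeq F_U(M)(G/H\times-)$. This is complete above $H$ by Lemma \ref{lemma:complete}.
\end{proof}

Take $\V$ to be categories and $|-|$ to be the classifying space. Then $\Mack(\V)$ is the category of categorical Mackey functors, and the theorem says that the machine of Bohmann and Osorno, in the form given to it in \cite{CCP}, is the only one on this input.

Take instead $\V=\Spc$. The category $\Mack(\Spc)$ is obtained by inverting the weak equivalences of algebras over a genuine $E_\infty$ $G$-operad \cite{Marc}, or of special $\Gamma$-$G$-spaces \cite{MMO}. A point-set machine on either category takes weak equivalences to stable equivalences, by the group completion axiom. It therefore defines a machine in the sense of Definition \ref{defn:machine}. So any two point-set machines become naturally equivalent as functors to $\Sp^G$, compatibly with their group completion maps.

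\begin{rem}\label{rem:lie}
Let $G$ be a compact Lie group. Suppose that some genuine machine $E_0$ on $(\C,U)$ satisfies the recognition principle, in the sense that it exhibits $\Sp^G_{\ge0}$ as a localization of $\C$. Every refinement of $F_U\simeq RE_0$ inverts the maps that $E_0$ inverts, and so factors uniquely through $E_0$. By case (2), the space of genuine machines on $(\C,U)$ is contractible.
\end{rem}

\section{$K$-theory and suspension spectra}\label{sect:examples}

The hypotheses of Theorem \ref{thm:main} can usually be checked in a few lines. We illustrate this with three constructions for which the transfers have traditionally been built by hand.

\begin{cor}\label{cor:Ktheory}
Let $G$ be finite. Let $\A$ be a semiadditive $\infty$-category with limits indexed by finite groupoids, and let $\mathbb K\colon\A\to\Sp$ preserve finite products. Then the functor on $\Fun(BG,\A)$ given by $F(C)^H=\mathbb K(C^{hH})$ has a contractible space of genuine refinements.
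\end{cor}

\begin{proof}
Let $I_HC=\bigoplus_{G/H}C\simeq\prod_{G/H}C$, and let $\varepsilon_H$ be the sum map. Then $F(I_HC)\simeq F(C)(G/H\times-)$, which gives (S1). The inclusion of the summand indexed by $eH$ is $H$-equivariant, which gives (S2).
\end{proof}

This applies to the $K$-theory of symmetric monoidal categories, of Waldhausen categories, and of stable $\infty$-categories. A refinement was constructed by Barwick, Glasman and Shah \cite{BGS}. The corollary shows that any other functor with this coefficient system agrees with it, however its transfers were defined.

\begin{ex}[Equivariant $A$-theory]
Let $G$ be finite and let $X$ be a $G$-space. Let $F(X)(G/H)$ be the $K$-theory of homotopy finite retractive $G$-spaces over $G/H\times X$, with restriction given by pullback. Thus $F(X)^H$ is the $H$-equivariant $A$-theory of $X$. Take $I_HX=G/H\times X$, with $\varepsilon_H$ the projection. Then $F(I_HX)\simeq F(X)(G/H\times-)$, and the $H$-map $X\to G/H\times X$ gives the section. So $F$ has a unique genuine refinement. Malkiewich and Merling \cite{MM} constructed genuine equivariant $A$-theory by supplying a categorical Mackey functor to the machine of Bohmann and Osorno.
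\end{ex}

For compact Lie groups, the theorem also produces the dimension-shifting transfers.

\begin{cor}\label{cor:homology}
Let $G$ be a compact Lie group, and let $F\colon\Spc^G\to\Coef$ preserve colimits. Suppose that, for each $H$, the functor $F^H$ inverts the $G$-maps that are $H$-equivalences, and $F(G/H)$ is complete above $H$. Then the space of genuine refinements of $F$ is contractible.
\end{cor}

\begin{proof}
As in the proof of Lemma \ref{lemma:cells}, the first hypothesis shows that $F^H$ is built from the functors $X\mapsto\Sigma^\infty_+X^J$ with $J\le H$. If $J\le H<K$, the Yoneda lemma gives
\[\Nat\bigl(\Sigma^\infty_+(-)^J,\Psi_KF\bigr)\simeq\Psi_KF(G/J)\simeq0.\]
So (\ref{eqn:vanishing}) holds.
\end{proof}

In particular, the suspension spectrum functor $X\mapsto\Sigma^\infty_GX_+$ is the only genuine refinement of its coefficient system. To identify a functor with it, as in the equivariant Barratt--Priddy--Quillen theorem, it is therefore enough to match fixed points and restrictions naturally in $X$.

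\section{Incomplete systems of transfers}\label{sect:incomplete}

Let $G$ be finite and let $\I$ be an indexing system. Let $\C$ be the category of product-preserving functors $\Span_\I\to\Spc$, and let $U$ be the forgetful functor to $G$-spaces. Every indexing system is realized by an $N_\infty$ operad (see, for example, \cite{Rub}), and $\C$ is the homotopy theory of its algebras \cite{Marc}. By an \emph{$\I$-machine} we mean a machine on $(\C,U)$ with values in $\Sp^\I$. Levelwise group completion is one such machine.

Put $F=F_U$. The functor $U^H$ is corepresented by the free object on $G/H$, and $F$ takes this object to $Q(G/H_+)$. Since $\Psi_KF$ preserves finite products and $F^H$ is the group completion of $U^H$, the Yoneda lemma gives
\begin{equation}\label{eqn:yoneda}
\Nat(F^H,\Psi_KF)\simeq\Psi_KQ(G/H_+).
\end{equation}
The two results below together prove Theorem \ref{thm:introexotic}.

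\begin{prop}\label{prop:abelian}
Suppose that $G/H$ is an admissible $K$-set whenever $H<K$ is admissible. Then the space of $\I$-machines is contractible. This applies to every indexing system if $G$ is abelian.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:admissible}, the spectrum (\ref{eqn:yoneda}) vanishes for admissible $H<K$. By Lemma \ref{lemma:cells} and Proposition \ref{prop:step}, every step of the tower for $\Rf(F)$ is an equivalence. Now apply Lemma \ref{lemma:machines}. If $G$ is abelian, then $G/H$ is a disjoint union of copies of $K/H$.
\end{proof}

In general $G/H$ contains other orbits $K/(K\cap gHg^{-1})$, and these need not be admissible. We exploit this as follows. Let $G=V\rtimes C_3$, where $V=\mathbb F_3^3$ and $C_3$ permutes the basis $e_1,e_2,e_3$ cyclically. Put
\[K=\langle e_1,e_2\rangle,\qquad A=\langle e_1\rangle,\qquad B=\langle e_2\rangle.\]
The normalizer of $K$ is $V$. So $A$ and $B$ are conjugate in $G$, but not in $N_G(K)$.

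Declare the admissible proper inclusions to be the conjugates of
\[A<K,\qquad 1<K,\qquad\text{and}\qquad 1<\ell\quad\text{for each line }\ell\subset K.\]
This collection is closed under conjugation, composition, and intersection with subgroups. It is thus a transfer system, and so it determines an indexing system $\I$ \cite{BH,Rub2}. The admissible proper subgroups of $K$ are $1$ and $A$.

\begin{thm}\label{thm:exotic}
For this indexing system, the space of $\I$-machines is not connected. That is, there are two $\I$-machines that admit no natural equivalence compatible with their group completion maps.
\end{thm}

\begin{proof}
Consider the step of the tower for $\Rf(F)$ that adds a subgroup $J$ not conjugate to $K$. The only possible admissible proper subgroup of $J$ is $1$, and if it is admissible then so is the $J$-set $G/1$. As in Proposition \ref{prop:abelian}, this step is an equivalence. So $\Rf(F)$ is equivalent to the fiber of the step that adds $K$. This fiber is nonempty, since a machine exists. By Proposition \ref{prop:step},
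\[\Rf(F)\simeq\Omega^\infty\mathbb E,\qquad\text{where}\quad \mathbb E=\Nat(\Lambda_KY,\Psi_KF)^{hW(K)}\]
and $Y$ is the unique refinement over the preceding family $\F$. We show that $\pi_0\mathbb E\ne0$.

The transfer from $A$ to $K$ gives a natural map $(Y^A)_{hK/A}\to\Lambda_KY$ for $Y\in\Sp^\I_\F$. It is an equivalence. Indeed, both sides preserve colimits, and on $Y=LX$ formula (\ref{eqn:splitting}) identifies each with $(X^A)_{hK/A}\oplus(X^1)_{hK}$. Using (\ref{eqn:yoneda}), we obtain
\begin{equation}\label{eqn:E}
\Nat(\Lambda_KY,\Psi_KF)\simeq\bigl(\Psi_KQ(G/A_+)\bigr)^{hK/A}.
\end{equation}
As a $K$-set, $G/A$ consists of three copies of $K/A$, three copies of $K/B$, and one free orbit. By Lemma \ref{lemma:admissible}, only the copies of $K/B$ contribute.

Let $Z$ be the $K$-coefficient system $Y_{K/B}$ from the proof of that lemma. We compute $\Psi_KZ$ after smashing with the Moore spectrum $S/2$. This operation commutes with limits and colimits, and it makes the norm maps of $3$-groups equivalences. Filtering $E\Pf$ by its free part gives a fiber sequence
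\[\Psi_KZ\to\fib\bigl(Z^K\to(Z^1)^{hK}\bigr)\to\prod_{\ell\subset K}(\Psi_\ell Z)^{hK/\ell}.\]
Since $K/B$ has no $A$-fixed points, the transfer identifies $Z^K$ with $(Z^1)_{hK}$. So the middle term vanishes mod $2$. For a line $\ell$, the transfer $(Z^1)_{h\ell}\to Z^\ell$ has cofiber $\Sigma^\infty_+(K/B)^\ell$. Its composite with $Z^\ell\to(Z^1)^{h\ell}$ is an equivalence mod $2$. Hence
\[(\Psi_\ell Z)/2\simeq\Sigma^\infty_+(K/B)^\ell/2\]
as spectra with an action of $K/\ell$. This is zero unless $\ell=B$, in which case its homotopy fixed points are $S/2$. We conclude that $(\Psi_KZ)/2\simeq\Sigma^{-1}S/2$, and therefore
\[\Psi_KQ(G/A_+)/2\simeq(\Sigma^{-1}S/2)^{\oplus3}.\]

By (\ref{eqn:E}), the spectrum $\mathbb E/2$ is obtained from this one by taking homotopy fixed points twice, each time for a group of order $3$. The homotopy fixed points of an action of $C_3$ on $(\Sigma^{-1}S/2)^{\oplus n}$ form a retract whose integral homology is the space of invariants in $\mathbb F_2^n$. They are thus again a sum of copies of $\Sigma^{-1}S/2$. The number of copies has the same parity as $n$, because the nontrivial irreducible $\mathbb F_2[C_3]$-module has dimension $2$. So $\mathbb E/2\simeq(\Sigma^{-1}S/2)^{\oplus m}$ with $m$ odd.

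In particular, $\pi_1(\mathbb E/2)\cong\pi_2(S/2)^{\oplus m}\cong(\Z/4)^m$ is not annihilated by $2$. In the exact sequence
\[0\to\pi_1(\mathbb E)/2\to\pi_1(\mathbb E/2)\to\pi_0(\mathbb E)[2]\to0,\]
the left-hand group is annihilated by $2$. So $\pi_0\mathbb E\neq0$, and Lemma \ref{lemma:machines} completes the proof.
\end{proof}

\end{document}
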